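\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[]{Large-energy pseudospectra of Dirac operators in any dimension}
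\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the limit of the resolvent norm of a Dirac operator with a complex matrix-valued potential as the spectral parameter tends to infinity along a horizontal line. In every dimension $d$, the limit is the supremum of the resolvent norms of ordinary differential operators attached to straight lines. This gives a necessary and sufficient condition for large-energy pseudomodes. The lower bound holds for every locally square-integrable potential. Equality holds for a class containing bounded potentials in $H^{(d-1)/2}$, jumps across spheres and imaginary potentials of superexponential growth, and the exponent $(d-1)/2$ cannot be lowered. For $d\geq2$, we also find an explicit pseudospectral strip for every bounded electromagnetic potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
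The $\eps$-\emph{pseudospectrum} of a closed operator $H$ is the set of $\lambda\in\C$ with $\|(H-\lambda)^{-1}\|>1/\eps$, where the norm is read as $+\infty$ on the spectrum. A unit vector $\Psi$ for which $(H-\lambda)\Psi$ is small is a \emph{pseudomode}. Suppose that $H$ is \emph{quasi-self-adjoint}, that is, similar to a self-adjoint operator through a bounded map with bounded inverse. Then
\begin{equation}\label{trivial}
\|(H-\lambda)^{-1}\|\leq C\,|\im\lambda|^{-1},\qquad \lambda\in\C\setminus\R .
\end{equation}
Arbitrarily accurate pseudomodes far from the real axis therefore prevent $H$ from representing a quantum observable. The imaginary cubic oscillator was ruled out in this way in \cite{SK}.

The semiclassical construction of pseudomodes goes back to Davies \cite{Da}; see also \cite{DSZ}. Krej\v{c}i\v{r}\'ik and Siegl \cite{KS} gave a direct large-energy WKB construction for Schr\"odinger operators, and Krej\v{c}i\v{r}\'ik and Nguyen Duc \cite{KN} developed one for Dirac operators on the line. Resolvent estimates for Dirac operators followed, for an imaginary step in \cite{BKN} and near the imaginary axis for unbounded imaginary potentials in \cite{ANS}.

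These papers on Dirac operators are all one-dimensional, and they leave three questions. Which property of the potential is necessary, and not only sufficient, for pseudomodes? What happens in dimensions two and three, where the operator describes graphene and the electron? How much regularity does the answer require? We answer these questions for spectral parameters that tend to infinity horizontally.

\subsection{The model and main results}
Let $d\geq1$ and let $\sigma_0,\dots,\sigma_d$ be Hermitian $N\times N$ matrices with $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}I$. Put $D:=-i\nabla$ and $\sigma:=(\sigma_1,\dots,\sigma_d)$. For $m\geq0$ and $V\in L^2_{\rm loc}(\R^d;\C^{N\times N})$, we consider
\[
H_V:=\sigma\cdot D+m\sigma_0+V
\]
in $L^2(\R^d;\C^N)$ on its maximal domain. The case $d=1$, $N=2$ is the operator of \cite{KN}. Throughout, $\lambda=\alpha+i\beta$ with $\alpha,\beta\in\R$.

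For a direction $\omega\in\Sph$, let $\Pi_\omega:=\frac12(I+\sigma\cdot\omega)$. This is an orthogonal projection. We denote its range by $E_\omega$ and regard $V_\omega:=\Pi_\omega V\Pi_\omega$ as acting in $E_\omega$. To the line through $y\in\omega^\perp$ with direction $\omega$ we attach the \emph{ray operator}
\[
T_{\omega,y}:=-i\frac{\mathrm{d}}{\mathrm{d}s}+V_\omega(y+s\omega)
\qquad\text{in } L^2(\R;E_\omega),
\]
again on the maximal domain. Finally, we set
\[
\rho_V(\beta):=\sup_{\omega\in\Sph}\ \esssup_{y\in\omega^\perp}\,\|(T_{\omega,y}-i\beta)^{-1}\|\in(0,+\infty].
\]

\begin{theorem}\label{Thm main}
Let $\beta\in\R$.
\begin{enumerate}[\upshape i)]
\item For every $V\in L^2_{\rm loc}$,
\[
\liminf_{\alpha\to\pm\infty}\|(H_V-\alpha-i\beta)^{-1}\|\geq\rho_V(\beta).
\]
\item Let $V$ be bounded and either uniformly continuous or in $H^{(d-1)/2}(\R^d)$. More generally, let $V$ satisfy Assumption~\ref{Ass} below. Then
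\begin{equation}\label{formula}
\lim_{\alpha\to\pm\infty}\|(H_V-\alpha-i\beta)^{-1}\|=\rho_V(\beta).
\end{equation}
\item If $d\geq2$, there is a bounded scalar potential, lying in $H^\gamma_{\rm loc}$ for all $\gamma<(d-1)/2$, such that $\rho_V(1)<\infty$ but $\limsup_{\alpha\to+\infty}\|(H_V-\alpha-i)^{-1}\|=+\infty$.
\end{enumerate}
\end{theorem}

The limit in \eqref{formula} depends neither on the mass nor on the sign of $\alpha$. The set where it is infinite can be found explicitly for \emph{electromagnetic} potentials
\begin{equation}\label{em}
V=v+\sigma\cdot A+q\,\sigma_0,\qquad v,q:\R^d\to\C,\quad A:\R^d\to\C^d .
\end{equation}
When $d=N=2$, every potential has this form. If $V$ is bounded, put
\[
a_L(x,\omega):=\frac1L\int_0^L\im\,(v+\omega\cdot A)(x+s\omega)\dd s ,
\]
\[
\beta_-:=\sup_{L>0}\ \essinf_{x,\omega}a_L,\qquad
\beta_+:=\inf_{L>0}\ \esssup_{x,\omega}a_L .
\]
By subadditivity, $\beta_\pm$ are also the limits as $L\to\infty$.

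\begin{theorem}\label{Thm strip}
Let $d\geq2$ and let $V$ be a bounded measurable potential of the form \eqref{em}. Then $\rho_V(\beta)=+\infty$ if and only if $\beta\in[\beta_-,\beta_+]$. Consequently,
\[
\lim_{\alpha\to\pm\infty}\|(H_V-\alpha-i\beta)^{-1}\|=+\infty
\qquad\text{for all }\beta\in[\beta_-,\beta_+].
\]
If $V$ also satisfies Assumption~\ref{Ass}, the limit is finite for every other $\beta$.
\end{theorem}

As applications, we obtain the growth rate of $e^{-itH_V}$ and a necessary condition for \eqref{trivial}. The latter shows that for $d\geq2$ a bounded periodic electric potential must be real if $H_V$ is quasi-self-adjoint. This is false on the line.

\subsection{Comparison with earlier results}
\begin{enumerate}[a)]
\item For real $\lambda$, the pseudomodes of \cite{KN} require a sign change of the imaginary part of the potential together with bounds on derivatives. Part i) of Theorem~\ref{Thm main} gives their existence with no condition on derivatives or growth (Example~\ref{Ex line}), and part ii) gives a converse. We do not obtain the decay rates of \cite{KN}. Nor do we treat the regime $\beta\to\infty$ studied in \cite{KN,ANS}.

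\item For smooth coefficients, it is classical that rays govern high frequencies; see Ralston \cite{Ra}, Koch and Tataru \cite{KT} and Lebeau \cite{Le}. Burq and Joly \cite{BJ} treat uniformly continuous dampings on $\R^d$. Sharp resolvent asymptotics in terms of first-order operators appear in \cite{GSW} for non-trapping problems and in \cite{Ar} for one-dimensional damped waves. Formula \eqref{formula} belongs to this line of work. It gives the exact limit for matrix potentials without a sign condition, and it holds down to the optimal Sobolev regularity.

\item Burq and G\'erard \cite{BG} conjectured that averages along rays characterise uniform stabilisation of waves for every bounded damping. Jaye and Sethi \cite{JS} recently proved this on the two-torus for bounded dampings in $H^{1/2}$, which is our exponent for $d=2$. We do not settle the conjecture. The potential in part iii) has no sign, so it is not a counterexample to it.
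\end{enumerate}

\subsection{Notation}
For an operator $P$ we write
\[
\nu(P):=\inf\{\|Pu\|:\ u\in\mathcal D(P),\ \|u\|=1\}.
\]
If $P$ is closed and densely defined, then
\begin{equation}\label{nu}
\|P^{-1}\|^{-1}=\min\{\nu(P),\nu(P^*)\},
\end{equation}
with the value $0$ when $P$ is not invertible. We use $\|\cdot\|$ for $L^2$ norms and operator norms on $L^2$, and $|\cdot|$ for Euclidean norms, matrix norms and Lebesgue measure. The ball of radius $r$ about the origin is $B_r$. An \emph{$r$-tube} is a round cylinder of radius $r$ and length $1$. For $d=1$, it is a unit interval, and $\omega^\perp=\{0\}$ carries the counting measure. The constant $C$ may change from line to line.

\subsection{Structure of the paper}
The three parts of Theorem~\ref{Thm main} are proved in Sections~\ref{Sec lower}, \ref{Sec upper} and \ref{Sec sharp}, in that order. Section~\ref{Sec em} contains the proof of Theorem~\ref{Thm strip} and the applications.

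\section{Pseudomodes along straight lines}\label{Sec lower}

\subsection{The ray operators}
The anticommutation relations give
\begin{equation}\label{compress}
\Pi_\omega\sigma_j\Pi_\omega=\omega_j\Pi_\omega\quad(1\leq j\leq d),\qquad \Pi_\omega\sigma_0\Pi_\omega=0 .
\end{equation}
The compression of $H_V$ to $E_\omega$ is therefore
\[
T_\omega:=\omega\cdot D+V_\omega,\qquad \mathcal D(T_\omega):=C_0^\infty(\R^d;E_\omega).
\]
We write $T_\omega[V]$ and $T_{\omega,y}[V]$ when the potential has to be displayed.

\begin{lemma}\label{Lem fibres}
Let $V\in L^2_{\rm loc}$ and $\omega\in\Sph$. For almost every $y$, the space $C_0^\infty(\R;E_\omega)$ is a core for $T_{\omega,y}$, and $T_{\omega,y}[V]^*=T_{\omega,y}[V^*]$. Moreover,
\[
\nu(T_\omega-i\beta)=\essinf_{y\in\omega^\perp}\nu(T_{\omega,y}-i\beta).
\]
\end{lemma}

\begin{proof}
For almost every $y$, the coefficient of $T_{\omega,y}$ is in $L^2_{\rm loc}(\R)$. Cut-offs on long intervals converge in the graph norm. A compactly supported element of the domain is bounded, so it lies in $H^1$. Its mollifications converge uniformly and in $H^1$, and hence in the graph norm. This proves the core property, and the formula for the adjoint follows.

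The inequality ``$\geq$'' is Fubini's theorem. For the converse, note that $\nu(T_{\omega,y}-i\beta)$ is an infimum over a countable family of test functions that does not depend on $y$. Suppose the essential infimum is smaller than $c$. Then there is one $f\in C_0^\infty(\R;E_\omega)$ such that the locally integrable function
\[
G(y):=\|(T_{\omega,y}-i\beta)f\|^2-c^2\|f\|^2
\]
is negative on a set of positive measure. Choose $g\in C_0^\infty(\omega^\perp)$ with $\int G|g|^2<0$. The function $u(y+s\omega):=g(y)f(s)$ satisfies $\|(T_\omega-i\beta)u\|<c\|u\|$.
\end{proof}

We define
\[
\mu_V(\beta):=\inf_{\omega\in\Sph}\nu(T_\omega-i\beta)<\infty .
\]
Lemma~\ref{Lem fibres} and \eqref{nu} give
\begin{equation}\label{rho mu}
\rho_V(\beta)^{-1}=\min\{\mu_V(\beta),\mu_{V^*}(-\beta)\}.
\end{equation}
If $V$ is bounded, Fubini's theorem also shows that
\begin{equation}\label{all u}
\|(\omega\cdot D+V_\omega-i\beta)u\|\geq\mu_V(\beta)\|u\|
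\end{equation}
for every $u\in L^2(\R^d;E_\omega)$ with $\omega\cdot Du\in L^2$.

\subsection{Main result}

\begin{theorem}\label{Thm pseudomodes}
Let $V\in L^2_{\rm loc}$, $\beta\in\R$ and $c>\mu_V(\beta)$. For all sufficiently large $|\alpha|$ there is $\Psi_\alpha\in C_0^\infty(\R^d;\C^N)$ with
\[
\|(H_V-\alpha-i\beta)\Psi_\alpha\|<c\,\|\Psi_\alpha\| .
\]
\end{theorem}

\begin{proof}
Choose $\omega$ and $u\in C_0^\infty(\R^d;E_\omega)$ with $\|u\|=1$ and $\|(T_\omega-i\beta)u\|<c$. For $z\in C_0^\infty(\R^d;E_{-\omega})$, set
\[
\Psi_\alpha:=e^{i\alpha\omega\cdot x}\Big(u+\frac{z}{2\alpha}\Big).
\]
The matrix $\sigma\cdot\omega-I$ vanishes on $E_\omega$ and equals $-2$ on $E_{-\omega}$. Hence
\[
e^{-i\alpha\omega\cdot x}(H_V-\alpha-i\beta)\Psi_\alpha=(H_V-i\beta)u-z+\frac1{2\alpha}(H_V-i\beta)z .
\]
By \eqref{compress}, the $E_\omega$ component of $(H_V-i\beta)u$ is $(T_\omega-i\beta)u$. The $E_{-\omega}$ component lies in $L^2$. We can therefore fix $z$ so close to it that $\|(H_V-i\beta)u-z\|<c$. The last term tends to zero as $|\alpha|\to\infty$, while $\|\Psi_\alpha\|\to1$.
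\end{proof}

The operator $H_V^*$ agrees with $H_{V^*}$ on test functions. Applying Theorem~\ref{Thm pseudomodes} to $(V,\beta)$ and to $(V^*,-\beta)$, and using \eqref{nu} and \eqref{rho mu}, we obtain Theorem~\ref{Thm main}\,i).

\subsection{Application}

\begin{example}[The line]\label{Ex line}
Let $d=1$, $N=2$, $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $V=(V_{jk})$. For $\omega=\pm1$ we have $V_\omega=\frac12\big(V_{11}+V_{22}+\omega(V_{12}+V_{21})\big)$. The solution of the ray equation $T_{\omega,0}f=0$, written as a function of $x=s\omega$, has modulus
\[
\exp\Big(\frac12\int_0^x\big(\omega\,\im(V_{11}+V_{22})+\im(V_{12}+V_{21})\big)\Big).
\]
If this is square-integrable for one choice of $\omega$, then $\mu_V(0)=0$. In that case $H_V$ has pseudomodes with error $o(1)$ for real $\lambda\to\pm\infty$. The first two conditions of \cite[Ass.~I]{KN} imply this integrability with $\omega=-1$. The smoothness and the derivative bounds assumed there are needed only for the rates.
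\end{example}

\section{The limit of the resolvent norm}\label{Sec upper}

\subsection{Admissible potentials}
For a bounded measurable matrix function $U$ and $\eps,r>0$, define
\[
w_{\eps,r}(x):=\frac{\big|\{h\in B_r:\ |U(x+h)-U(x)|>\eps\}\big|}{|B_r|}\in[0,1].
\]
We call $U$ \emph{admissible} if, for every $\eps>0$, at least one of the following holds as $r\to0$:
\begin{align}
\sup_{B}\int_B w_{\eps,r}&=o(r^{d-1}), &&B\text{ ranging over unit balls};\label{condA}\\
\sup_{\tau}\int_\tau w_{\eps,r}&=O(r^{d-1+\delta})\ \text{ for some }\delta>0, &&\tau\text{ ranging over $r$-tubes}.\label{condB}
\end{align}
Each of the two conditions implies
\begin{equation}\label{tubes}
\sup_\tau\int_\tau w_{\eps,r}=o(r^{d-1}).
\end{equation}
A beam of energy $\alpha$ stays collimated over a unit distance only if its width is at least of order $r=\alpha^{-1/2}$. The conditions say that the points where $U$ oscillates on this scale cannot fill such a beam.

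\begin{assumption}\label{Ass}
We have $V=U+iW$, where $U$ is admissible and $W:\R^d\to\R$ is locally Lipschitz. For every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{gradW}
|\nabla W|\leq\eps W^2+C_\eps\qquad\text{almost everywhere}.
\end{equation}
\end{assumption}

The choice $W=0$ is allowed. Condition \eqref{gradW} is a version of the separation condition used in \cite{ANS}.

\subsection{Main result}

\begin{theorem}\label{Thm limit}
Let Assumption~\ref{Ass} hold. Then, locally uniformly in $\beta\in\R$,
\[
\lim_{\alpha\to\pm\infty}\nu(H_V-\alpha-i\beta)=\mu_V(\beta),\qquad
\lim_{\alpha\to\pm\infty}\|(H_V-\alpha-i\beta)^{-1}\|^{-1}=\rho_V(\beta)^{-1}.
\]
In particular, the following are equivalent:
\begin{enumerate}[\upshape i)]
\item $\mu_V(\beta)=0$;
\item $H_V$ has pseudomodes with error $o(1)$ as $\alpha\to\pm\infty$;
\item it has such pseudomodes along some sequence $\alpha_j+i\beta$ with $|\alpha_j|\to\infty$.
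\end{enumerate}
\end{theorem}

The proof replaces $U$ by its mollification on a scale slightly larger than $\alpha^{-1/2}$. Fourier restriction estimates show that this costs $o(1)$. The mollified problem is then reduced to a single direction by localising in frequency.

\subsection{Intermediate steps}
Two of the lemmas apply to both $H_V-\lambda$ and the ray operators, so we state them for
\begin{equation}\label{P}
P=\sum_{j=1}^n\Gamma_jD_j+G\quad\text{on }C_0^\infty(\R^n).
\end{equation}
Here the $\Gamma_j$ are constant Hermitian matrices with $|\sum\Gamma_j\xi_j|\leq|\xi|$, and $G\in L^\infty_{\rm loc}$. The first lemma is the usual localisation of lower norms; compare \cite{LS}.

\begin{lemma}\label{Lem local}
If $\nu(P)<c$ and $L\geq1$, there is a test function $\psi\neq0$, supported in a ball of radius $L$, with $\|P\psi\|\leq(c+C/L)\|\psi\|$. The constant $C$ depends only on $n$.
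\end{lemma}

\begin{proof}
Take $u$ with $\|u\|=1$ and $\|Pu\|<c$. Take also a real $\chi\in C_0^\infty(B_1)$ with $\|\chi\|=1$, and put $\chi_z:=L^{-n/2}\chi((\cdot-z)/L)$. Then
\[
\int\|\chi_zu\|^2\dd z=1,\qquad
\Big(\int\|P\chi_zu\|^2\dd z\Big)^{1/2}\leq\|Pu\|+\frac{\|\nabla\chi\|}{L}.
\]
Hence $\psi=\chi_zu$ has the required property for some $z$.
\end{proof}

Fix $\zeta\in C_0^\infty(B_1)$ with $\zeta\geq0$ and $\int\zeta=1$, and put $U_r:=U*r^{-d}\zeta(\cdot/r)$. For a constant $C$ depending only on $\|U\|_\infty$, $d$ and $\zeta$, we have
\begin{equation}\label{mollify}
|U_r|\leq C,\qquad|\nabla U_r|\leq C/r,\qquad|U-U_r|\leq\eps+Cw_{\eps,r}.
\end{equation}

We use two known estimates for the extension operator $\mathcal Eg(x):=\int_{\Sph}e^{ix\cdot\theta}g(\theta)\dd\theta$. The first is the Stein--Tomas inequality \cite{St},
\[
\|\mathcal Eg\|_{L^{2(d+1)/(d-1)}(\R^d)}\leq C\|g\|_{L^2(\Sph)} ,
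\]
which is trivial for $d=1$. The second is due to Carbery, Iliopoulou and Wang \cite[Thm.~1.2]{CIW}. For $d\geq2$, $\eta>0$, $R\geq1$ and every weight $w\geq0$,
\[
\int_{B_R}|\mathcal Eg|^2w\leq C_\eta R^\eta\sup_T\Big(\int_Tw^{(d+1)/2}\Big)^{2/(d+1)}\|g\|^2_{L^2(\Sph)},
\]
where $T$ ranges over the tubes of length $R$ and radius $R^{1/2}$.

Suppose now that $0\leq w\leq1$, that $w$ is supported in a unit ball, and that $t\geq1$. After rescaling, and H\"older's inequality in the first case, these estimates give
\begin{align}
\int w(x)|\mathcal Eg(tx)|^2\dd x&\leq C\,t^{1-d}\Big(t^{(d-1)/2}\int w\Big)^{2/(d+1)}\|g\|^2,\label{ST}\\
\int w(x)|\mathcal Eg(tx)|^2\dd x&\leq C_\eta\,t^{1-d+\eta}\Big(t^{(d-1)/2}\sup_\tau\int_\tau w\Big)^{2/(d+1)}\|g\|^2,\label{CIW}
\end{align}
where $\tau$ ranges over the $t^{-1/2}$-tubes. The position of the ball does not matter, because a translation of $\mathcal Eg$ is a modulation of $g$.

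\begin{lemma}\label{Lem rough}
Let $U$ be admissible. Fix $K\geq2$ and $L\geq1$, and put $r:=K\alpha^{-1/2}$. As $\alpha\to+\infty$,
\[
\|(U-U_r)\psi\|\leq o(1)\big(\|\psi\|+\|(\sigma\cdot D-\alpha)\psi\|\big),
\]
uniformly over all test functions $\psi$ supported in a ball of radius $L$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $M\geq1$. Let $w$ be $w_{\eps,r}$ restricted to the ball that supports $\psi$. By \eqref{mollify},
\[
\|(U-U_r)\psi\|\leq\eps\|\psi\|+C\|w^{1/2}\psi\| .
\]
Write $\psi=\psi_1+\psi_2$, where $\widehat{\psi_1}$ is the restriction of $\widehat\psi$ to $\{||\xi|-\alpha|\leq M\}$. The eigenvalues of $\sigma\cdot\xi-\alpha$ are $\pm|\xi|-\alpha$, so
\[
\|\psi_2\|\leq M^{-1}\|(\sigma\cdot D-\alpha)\psi\| .
\]

We claim that, uniformly for $|t-\alpha|\leq M$,
\begin{equation}\label{small}
\int w(x)|\mathcal Eg(tx)|^2\dd x\leq o(1)\,t^{1-d}\|g\|^2 .
\end{equation}
Cover the support of $w$ by a number of unit balls that depends only on $L$ and $d$. Under \eqref{condA} we have $t^{(d-1)/2}\int w=o(1)$, and \eqref{ST} proves the claim. Under \eqref{condB} we may assume $d\geq2$, since for $d=1$ this condition implies \eqref{condA}. For large $\alpha$, each $t^{-1/2}$-tube lies in an $r$-tube. Thus \eqref{CIW} gives \eqref{small} with $O(\alpha^{\eta-\delta/(d+1)})$ in place of $o(1)$, and we choose $\eta<\delta/(d+1)$.

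In polar coordinates, with $g_t(\theta):=\widehat\psi(t\theta)$,
\[
\psi_1(x)=(2\pi)^{-d/2}\int_{\alpha-M}^{\alpha+M}t^{d-1}\,\mathcal Eg_t(tx)\dd t .
\]
Apply Minkowski's inequality, then \eqref{small} to each component, and then the Cauchy--Schwarz inequality. This gives
\[
\|w^{1/2}\psi_1\|\leq o(1)\int_{\alpha-M}^{\alpha+M}t^{(d-1)/2}\|g_t\|\dd t\leq o(1)\,(2M)^{1/2}\|\psi\| .
\]
Since $\eps$ and $M$ are arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{Lem packets}
Let $U$ be bounded. Fix $K\geq2$ and $c_0>0$, and put $r:=K\alpha^{-1/2}$. Suppose that a test function $\psi\neq0$ satisfies $\|(\sigma\cdot D+U_r-\alpha)\psi\|\leq c\|\psi\|$ with $c\leq c_0$. Then
\[
\mu_{U_r}(0)\leq c+CK^{-1/2}+o(1)\qquad\text{as }\alpha\to+\infty .
\]
The constant $C$ is independent of $K$, and both error terms are independent of $\psi$.
\end{lemma}

\begin{proof}
Write $P:=\sigma\cdot D+U_r-\alpha$ and $\ell:=(K/\alpha)^{1/2}$. Then $\ell/r=K^{-1/2}$ and $\alpha\ell^2=K$. Take $\theta\in C_0^\infty(B_1)$ with $\|\theta\|=1$, and define the Fourier multipliers
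\[
\Theta_\xi:=\ell^{d/2}\theta(\ell(D-\xi)),\qquad\xi\in\R^d .
\]
For every $f\in L^2$ we have $\int\|\Theta_\xi f\|^2\dd\xi=\|f\|^2$. The kernel of $\Theta_\xi$ is
\[
(2\pi\ell)^{-d/2}e^{i\xi\cdot(x-x')}\,\check\theta\big((x-x')/\ell\big).
\]
Plancherel's theorem in $\xi$, together with \eqref{mollify}, therefore gives
\begin{align*}
\int\|[U_r,\Theta_\xi]\psi\|^2\dd\xi
&=\iint\ell^{-d}\Big|\check\theta\Big(\frac{x-x'}\ell\Big)\Big|^2\,\big|(U_r(x)-U_r(x'))\psi(x')\big|^2\dd x\dd x'\\
&\leq C(\ell/r)^2\|\psi\|^2 .
\end{align*}
As in Lemma~\ref{Lem local}, there is a $\xi$ such that a multiple $\phi$ of $\Theta_\xi\psi$ satisfies
\[
\|\phi\|=1,\qquad\|P\phi\|\leq c+CK^{-1/2}.
\]

The transform $\widehat\phi$ is supported in the ball $\mathcal B:=\{\eta:|\eta-\xi|<1/\ell\}$, and $\|(\sigma\cdot D-\alpha)\phi\|\leq C$. So $\mathcal B$ meets $\{||\eta|-\alpha|\leq C\}$, and $|\xi|=\alpha+O(\alpha^{1/2})$. Put $\omega:=\xi/|\xi|$. For large $\alpha$ and $\eta\in\mathcal B$ we have $\omega\cdot\eta\geq\alpha/2$, whence
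\[
0\leq|\eta|-\omega\cdot\eta\leq\frac1{\alpha\ell^2}=\frac1K,\qquad
|\Pi_{\eta/|\eta|}-\Pi_\omega|\leq\frac C{\alpha\ell}=o(1).
\]

Let $Q$ be the Fourier multiplier whose symbol is $\Pi_{\eta/|\eta|}$ on $\mathcal B$ and $\Pi_\omega$ elsewhere. It is an orthogonal projection, and $\|Q-\Pi_\omega\|=o(1)$. On functions with Fourier support in $\mathcal B$,
\[
Q(\sigma\cdot D-\alpha)=(|D|-\alpha)Q,\qquad(I-Q)(\sigma\cdot D-\alpha)=-(|D|+\alpha)(I-Q).
\]
The second identity gives $\|(I-Q)\phi\|\leq C/\alpha$. Hence $u:=\Pi_\omega Q\phi$ satisfies $\|u-\phi\|=o(1)$. The first identity gives
\[
\Pi_\omega QP\phi=(|D|-\alpha)u+\Pi_\omega QU_r\phi=\big(\omega\cdot D-\alpha+(U_r)_\omega\big)u+R,
\]
where $\|R\|\leq K^{-1}+o(1)$. The left-hand side has norm at most $c+CK^{-1/2}$. It remains to apply \eqref{all u} to $e^{-i\alpha\omega\cdot x}u$.
\end{proof}

\begin{lemma}\label{Lem back}
If $U$ is admissible, then $\mu_U(0)\leq\liminf_{r\to0}\mu_{U_r}(0)$.
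\end{lemma}

\begin{proof}
Let $c$ exceed the right-hand side, and fix $L\geq1$ and $\eps\in(0,1)$. We apply Lemmas~\ref{Lem fibres} and~\ref{Lem local} along a sequence $r\to0$. They give a line $(\omega,y_0)$ and a test function $f$, supported in an interval of length $2L$, with
\[
\|f\|=1,\qquad\|T_{\omega,y_0}[U_r]f\|\leq c+C/L .
\]
In particular, $\|f'\|\leq C$ and so $\|f\|_\infty\leq C$.

Define $u(y+s\omega):=f(s)$ for $y\in\omega^\perp$ with $|y-y_0|<\eps r$, and $u:=0$ elsewhere. Then $\|u\|^2$ is a fixed positive multiple of $(\eps r)^{d-1}$. On the support of $u$, \eqref{mollify} gives
\[
|U(y+s\omega)-U_r(y_0+s\omega)|\leq C\eps+Cw_{\eps,r}(y+s\omega).
\]
This support is covered by $O(L)$ $r$-tubes. By \eqref{tubes}, $\|w_{\eps,r}u\|^2=o(r^{d-1})=o(\|u\|^2)$. Now \eqref{all u} yields
\[
\mu_U(0)\leq c+C/L+C\eps+o(1).
\]
Let $r\to0$, and then $\eps\to0$ and $L\to\infty$.
\end{proof}

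The last lemma deals with the unbounded part. Put $W_M:=\max\{-M,\min\{W,M\}\}$.

\begin{lemma}\label{Lem trunc}
Let $W$ satisfy \eqref{gradW}, and let $\Lambda,b,\eta>0$. There is $M>0$ with the following property. If $P$ has the form \eqref{P} with $n=d$ and $\|\im G\|_\infty\leq b$, and if $\{Z,Z'\}=\{W,W_M\}$, then
\[
\nu(P+iZ)<\Lambda\quad\Longrightarrow\quad\nu(P+iZ')\leq\nu(P+iZ)+\eta .
\]
\end{lemma}

\begin{proof}
Both $W$ and $W_M$ satisfy \eqref{gradW} with the same constants. Let $\psi$ be a test function with $\|\psi\|=1$ and $\|(P+iZ)\psi\|\leq\Lambda$. Take the imaginary part of $\langle(P+iZ)\psi,Z\psi\rangle$, integrate by parts, and use \eqref{gradW} with $\eps=1$. This gives
\[
\|Z\psi\|^2\leq(\Lambda+b)\|Z\psi\|+\tfrac12\|Z\psi\|^2+\tfrac12C_1 .
\]
Thus $\|Z\psi\|\leq C$, with $C$ independent of $M$ and $P$.

Let $\chi:=\chi_0(Z/M)$, where $\chi_0\in C_0^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ on $[-\frac12,\frac12]$. We have $Z=Z'$ on the support of $\chi$, and
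\[
|1-\chi|\leq2|Z|/M,\qquad|\nabla\chi|\leq C\eps|Z|+CC_\eps/M .
\]
Consequently,
\[
\|\chi\psi\|\geq1-C/M,\qquad
\|(P+iZ')\chi\psi\|\leq\|(P+iZ)\psi\|+C\eps+CC_\eps/M .
\]
The function $\chi\psi$ is Lipschitz with compact support, so it is a limit of test functions in the graph norm. Choose $\eps$ small and then $M$ large.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{Thm limit}]
The potential is locally bounded. Cut-offs, local elliptic regularity and mollification show that $C_0^\infty$ is a core for $H_V$. Hence $H_V^*=H_{V^*}$. The potential $V^*$ also satisfies Assumption~\ref{Ass}, so by \eqref{nu} and \eqref{rho mu} the second limit follows from the first. Local uniformity is automatic, because $\nu(H_V-\alpha-i\beta)$ is $1$-Lipschitz in $\beta$.

Changing the signs of $V$, $\beta$ and all the $\sigma_j$ turns $T_\omega-i\beta$ into $-(T_{-\omega}-i\beta)$. It therefore suffices to consider $\alpha\to+\infty$. In view of Theorem~\ref{Thm pseudomodes}, we have to prove that
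\begin{equation}\label{goal}
\mu_V(\beta)\leq c\qquad\text{whenever}\qquad c>\liminf_{\alpha\to+\infty}\nu(H_V-\alpha-i\beta).
\end{equation}

Suppose first that $W=0$. We absorb $m\sigma_0-i\beta$ into $U$. This preserves admissibility and, by \eqref{compress}, reduces the claim to $m=\beta=0$. Fix $K\geq2$ and $L\geq1$, and let $r=K\alpha^{-1/2}$. Along a sequence $\alpha\to+\infty$, Lemma~\ref{Lem local} provides test functions $\psi$, supported in balls of radius $L$, with
\[
\|\psi\|=1,\qquad\|(\sigma\cdot D+U-\alpha)\psi\|\leq c+C/L .
\]
In particular, $\|(\sigma\cdot D-\alpha)\psi\|$ stays bounded. By Lemma~\ref{Lem rough}, we may replace $U$ by $U_r$ at the cost of $o(1)$. Lemma~\ref{Lem packets} then gives
\[
\mu_{U_r}(0)\leq c+C/L+CK^{-1/2}+o(1).
\]
Lemma~\ref{Lem back} yields $\mu_U(0)\leq c+C/L+CK^{-1/2}$. Letting $K,L\to\infty$ proves \eqref{goal}.

For general $W$, fix $\eta\in(0,1)$. Take $M$ from Lemma~\ref{Lem trunc} with $\Lambda=c+2$ and $b>\|U\|_\infty+|\beta|$. The function $W_M$ is bounded and globally Lipschitz, so $V_M:=U+iW_M$ is admissible. The lemma with $P=H_U-\lambda$ gives
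\[
\liminf_{\alpha\to+\infty}\nu(H_{V_M}-\alpha-i\beta)<c+\eta .
\]
The case already proved shows that $\mu_{V_M}(\beta)\leq c+\eta$. The same lemma with $P=T_\omega[U]-i\beta$ now gives $\mu_V(\beta)\leq c+2\eta$. Since $\eta$ is arbitrary, \eqref{goal} follows.
\end{proof}

\subsection{Applications}
The first example completes the proof of Theorem~\ref{Thm main}\,ii).

\begin{example}[Continuous and Sobolev potentials]\label{Ex Sobolev}
If $U$ is bounded and uniformly continuous, then $w_{\eps,r}=0$ for small $r$.

Let $U\in L^\infty\cap H^{(d-1)/2}(\R^d)$. Write $U=U'+U''$, where $U'$ is a smooth frequency truncation of $U$ at $|\xi|\approx\eta/r$. Then $|\nabla U'|\leq C\eta\|U\|_\infty/r$. For a small fixed $\eta$, it follows that $|U'(x+h)-U'(x)|\leq\eps/2$ whenever $|h|\leq r$. By Chebyshev's inequality,
\[
\int w_{\eps,r}\leq C\eps^{-2}\|U''\|^2\leq C\eps^{-2}\int_{|\xi|\geq\eta/(Cr)}|\widehat U|^2=o(r^{d-1}),
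\]
so \eqref{condA} holds. After a cut-off, the same argument covers bounded potentials in $H^{(d-1)/2}_{\rm loc}$ that are periodic in some variables and compactly supported in the others. Condition \eqref{condA} is also preserved under sums.
\end{example}

\begin{example}[Jumps across spheres]
Let $d\geq2$. Let $U$ be bounded, and uniformly continuous on each component of the complement of finitely many spheres. For small $r$, the function $w_{\eps,r}$ vanishes outside the $r$-neighbourhood of the spheres. Every line meets this neighbourhood in a set of length $O(r^{1/2})$. Hence \eqref{condB} holds with $\delta=\frac12$, although $U$ is in general not in $H^{1/2}_{\rm loc}$.
\end{example}

\begin{example}[Unbounded imaginary potentials]
Let $V(x)=iW(|x|)$, where $W$ increases to $+\infty$ and satisfies \eqref{gradW}. One may take $W(t)=t^\gamma$ with $\gamma\geq1$, or $W(t)=e^{e^t}$. Up to the factor $-i$, the resolvent of each ray operator has a non-negative Volterra kernel. This kernel increases as the line approaches the origin. So for all $d$, $m$ and $\beta$, the limit \eqref{formula} is the finite norm in $L^2(\R)$ of the operator
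\[
f\longmapsto\int_s^\infty\exp\Big(\int_s^t\big(\beta-W(|\tau|)\big)\dd\tau\Big)f(t)\dd t .
\]
\end{example}

\section{Pseudomodes that no ray detects}\label{Sec sharp}

In this section $d\geq2$, and we write $x=(s,x')\in\R\times\R^{d-1}$.

\subsection{Main result}
The next theorem contains Theorem~\ref{Thm main}\,iii). It also shows that $o$ cannot be replaced by $O$ in \eqref{condA}.

\begin{theorem}\label{Thm sharp}
There is a bounded function $v:\R^d\to\C$, $2\pi$-periodic in $s$ and compactly supported in $x'$, such that the potential $V=vI$ has the following properties.
\begin{enumerate}[\upshape i)]
\item $v\in H^\gamma_{\rm loc}$ for all $\gamma<(d-1)/2$, and $\sup_B\int_Bw_{\eps,r}=O(r^{d-1})$ for all $\eps>0$.
\item The integrals of $v$ over all line segments are uniformly bounded, and $\rho_V(\beta)\leq C/|\beta|$ for $\beta\neq0$.
\item $\nu(H_V-16^j-i)\to0$ as $j\to\infty$.
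\end{enumerate}
\end{theorem}

\subsection{An intermediate step}
At energy $\alpha$, a beam of width $\alpha^{-1/2}$ obeys a Schr\"odinger equation in which $s$ plays the role of time. We construct a potential with zero mean in $s$ that guides and amplifies such a beam. The mechanism is Kapitza's effective potential, considered for imaginary forces in \cite{TDL}. We read the potential off a prescribed solution, a familiar device used for instance in \cite{IJ}.

\begin{lemma}\label{Lem Kapitza}
There are smooth functions $\Phi(s,y)$ and $\phi(s,y)$ on $\R\times\R^{d-1}$ such that
\begin{equation}\label{paraxial}
\big(-i\partial_s-\tfrac12\Delta_y+\Phi-i\big)\phi=0 .
\end{equation}
Here $\Phi=\sum_{0<|k|\leq4}c_k(y)e^{iks}$ with $c_k\in C_0^\infty(\R^{d-1})$. The function $\phi$ is $2\pi$-periodic in $s$, has no zeros, and decays exponentially in $y$ together with its derivatives.
\end{lemma}

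\begin{proof}
Put $n:=d-1$. The function $\phi_\infty(y):=|y|^{1-n/2}K_{n/2-1}((1-i)|y|)$, where $K_{n/2-1}$ is the Macdonald function, solves $-\frac12\Delta\phi_\infty=i\phi_\infty$ for $y\neq0$. By its standard asymptotics, it decays exponentially and has no zeros for large $|y|$. Choose a smooth radial function $g_0$ with $e^{-g_0}=\phi_\infty$ for large $|y|$. Then
\[
F:=i+\tfrac12(\nabla g_0\cdot\nabla g_0-\Delta g_0)\in C_0^\infty(\R^n),
\]
where the dot denotes the bilinear product. Take $\chi\in C_0^\infty(\R^n)$ equal to $1$ near the support of $F$, and set
\[
g_1:=\sum_{k=1}^2\Big(\chi\,e^{i\vartheta_k}-\tfrac12F\,e^{-i\vartheta_k}\Big),\qquad
\vartheta_k:=ks+(-1)^ky_1 .
\]
Let $g:=g_0+g_1$ and $\phi:=e^{-g}$. Equation \eqref{paraxial} holds with
\[
\Phi:=i-i\partial_sg+\tfrac12(\nabla_yg\cdot\nabla_yg-\Delta_yg).
\]
This is a trigonometric polynomial in $s$ of degree at most $4$, and it vanishes for large $|y|$. The terms linear in $g_1$ have mean zero in $s$. The mean of $\nabla_yg_1\cdot\nabla_yg_1$ is
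\[
-\sum_{k=1}^2\nabla_y\big(\chi e^{i\vartheta_k}\big)\cdot\nabla_y\big(Fe^{-i\vartheta_k}\big)
=-\sum_{k=1}^2\big(i(-1)^k\partial_{y_1}F+F\big)=-2F .
\]
Hence the mean of $\Phi$ is $F-F=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{Thm sharp}]
Let $r_j:=4^{-j}$ and $x_j':=(2^{-j},0,\dots,0)\in\R^{d-1}$. Define
\[
v:=\sum_{j\geq j_0}v_j,\qquad v_j(s,x'):=\Phi\Big(s,\frac{x'-x_j'}{r_j}\Big).
\]
We take $j_0\geq1$ so large that the supports of the $v_j$ are disjoint and that, for $k\neq j$, we have $|x'-x_j'|\geq2^{-j-2}$ on the support of $v_k$. Then $v$ is bounded.

i) On a unit ball $B$ we have $\|v_j\|_{H^\gamma(B)}\leq Cr_j^{(d-1)/2-\gamma}$ for $\gamma\geq0$. This is summable when $\gamma<(d-1)/2$. Next, for $|h|\leq1$,
\[
\|v(\cdot+h)-v\|_{L^d(B)}\leq C\sum_j\min\{1,|h|/r_j\}\,r_j^{(d-1)/d}\leq C|h|^{(d-1)/d}.
\]
Chebyshev's inequality gives $\int_Bw_{\eps,r}\leq C\eps^{-d}r^{d-1}$.

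ii) Consider a segment with direction $\omega=(\omega_1,\omega')$, and put $\theta_j:=|\omega'|/r_j$. The integral of $v_j$ over the segment is a sum of at most eight terms of the form
\[
\int_a^bc_k(y_0+t\omega'/r_j)\,e^{ik(s_0+t\omega_1)}\dd t,\qquad k\neq0 .
\]
If $\theta_j>1$, such a term is $O(1/\theta_j)$, since $c_k$ has compact support. If $\theta_j\leq1$, then $|\omega_1|>\frac12$, and we integrate by parts twice. The remaining integral is $O(\theta_j)$. The boundary terms are $O(1)$, and they vanish unless an endpoint of the segment lies in the support of $v_j$. That happens for at most two values of $j$. Since $\theta_j=4^j|\omega'|$, the sum of $\min\{\theta_j,1/\theta_j\}$ over $j$ is bounded uniformly in $\omega$. This proves the bound on the integrals.

It follows that $S(t):=\exp\big(i\int_0^tv(y+\tau\omega)\dd\tau\big)$ and $1/S$ are bounded uniformly over all lines. Since $T_{\omega,y}=S^{-1}(-i\partial_t)S$, we obtain $\rho_V(\beta)\leq C/|\beta|$.

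iii) Let $\alpha:=r_j^{-2}=16^j$ and $D_\perp:=\sum_{k=2}^d\sigma_kD_k+m\sigma_0$. The operator $D_\perp$ anticommutes with $\sigma_1$, and $D_\perp^2=m^2-\Delta_{x'}$. Take a unit vector $e\in\C^N$ with $\sigma_1e=e$. For a scalar function $f$, set
\[
\Psi:=e^{i\alpha s}\Big(1+\frac{D_\perp}{2\alpha}\Big)fe .
\]
A direct computation gives
\begin{align*}
e^{-i\alpha s}(H_V-\alpha-i)\Psi={}&\Big(-i\partial_s-\frac{\Delta_{x'}}{2\alpha}+v-i\Big)fe\\
&+\frac1{2\alpha}\Big(m^2+iD_\perp\partial_s+(v-i)D_\perp\Big)fe .
\end{align*}
We choose $f:=\chi(s/L)\,\phi(s,(x'-x_j')/r_j)$, with $L\geq1$ and a fixed non-zero $\chi\in C_0^\infty(\R)$. Then $\|f\|^2$ is comparable to $Lr_j^{d-1}$. Each derivative in $x'$ costs a factor $1/r_j$. Hence the second line is $O(r_j)\|f\|$, and $\|\Psi\|=(1+O(r_j))\|f\|$.

By \eqref{paraxial}, the first line equals
\[
\Big(-\frac iL\chi'(s/L)\,\phi+(v-v_j)f\Big)e .
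\]
The first term here is $O(1/L)\|f\|$. The second is $o(1)\|f\|$, because it is supported where $|x'-x_j'|/r_j\geq2^{j-2}$ and $\phi$ decays exponentially. Thus $\limsup_j\nu(H_V-16^j-i)\leq C/L$ for every $L$.
\end{proof}

\begin{remark}
Formula \eqref{formula} also fails for a compactly supported potential in $L^\infty\cap H^\gamma(\R^d)$, $\gamma<(d-1)/2$. Multiply $v$ by $\tilde\chi(s/L)$, where $\tilde\chi\in C_0^\infty(\R)$ equals $1$ on the support of $\chi$. An integration by parts shows that the segment integrals, and hence $\rho_V(1)$, stay bounded uniformly in $L$. The same pseudomodes give $\limsup_j\|(H_V-16^j-i)^{-1}\|\geq L/C$.
\end{remark}

\begin{remark}
Condition \eqref{condB} is void for $\delta=0$, so some decay is necessary there. We do not know whether \eqref{tubes} alone implies \eqref{formula}. The only obstacle in our proof is the factor $t^\eta$ in \eqref{CIW}.
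\end{remark}

\section{Electromagnetic potentials}\label{Sec em}

Let $d\geq2$, and let $V$ be bounded and of the form \eqref{em}. By \eqref{compress}, $V_\omega$ is multiplication by the scalar function $v+\omega\cdot A$.

\subsection{An intermediate step}
The following lemma is a scalar form of the classical link between invertibility and exponential dichotomy.

\begin{lemma}\label{Lem scalar}
Let $p\in L^\infty(\R)$, $T:=-i\partial_s+p$ and $J(s):=\int_0^s\im p$. Suppose that $T-i\beta$ is invertible for all $\beta$ in an interval $\mathcal I$. Then, for one choice of sign,
\begin{equation}\label{test}
\int_{I_2}\int_{I_1}e^{\pm(J(s)-J(t)-\beta(s-t))}\dd t\dd s\leq L\,\|(T-i\beta)^{-1}\|
\end{equation}
for all $\beta\in\mathcal I$ and all intervals $I_1$, $I_2$ of length $L$ with $I_1$ to the left of $I_2$. The sign is $+$ if $\mathcal I$ contains a number larger than $\|p\|_\infty$, and it is $-$ if $\mathcal I$ contains a number smaller than $-\|p\|_\infty$.
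\end{lemma}

\begin{proof}
A unitary gauge transformation removes the real part of $p$. The homogeneous equation then has the solution $h(s)=e^{J(s)-\beta s}$. By injectivity, $h$ is not square-integrable at both ends of the line. By surjectivity, it is square-integrable at one end, since otherwise a test function $f$ with $\int f/h\neq0$ would have no preimage.

On compactly supported $f$, the inverse is therefore given by
\begin{equation}\label{kernels}
i\int_{-\infty}^s\frac{h(s)}{h(t)}f(t)\dd t\qquad\text{or}\qquad-i\int_s^\infty\frac{h(s)}{h(t)}f(t)\dd t,
\end{equation}
according as $h$ is square-integrable at $+\infty$ or at $-\infty$. The resolvent is continuous in $\beta$. Hence the sets where the two formulae hold are closed in $\mathcal I$. They are also disjoint, so one formula holds on all of $\mathcal I$. Testing it on the indicator functions of $I_1$ and $I_2$ gives \eqref{test}.
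\end{proof}

\subsection{Proof of Theorem~\ref{Thm strip}}
The argument inside the strip combines velocity averaging \cite{GLPS} with the principle that an integer-valued function with half a derivative in $L^2$ is constant \cite{Br}.

\begin{proof}
Let $\beta>\beta_+$. Then $a_L\leq\beta-c$ almost everywhere, for some $L,c>0$. The map $\omega\mapsto a_L(\cdot,\omega)$ is weak-$*$ continuous, so for every $\omega$ the bound holds for almost every $x$. On almost every line with direction $\omega$ we thus have
\[
J(s)-J(t)-\beta(s-t)\leq C-c(s-t),\qquad s>t .
\]
By Young's inequality, the first formula in \eqref{kernels} defines a right inverse of $T_{\omega,y}-i\beta$ with a uniform bound. It is the inverse, because $h$ grows at $-\infty$. So $\rho_V(\beta)<\infty$. The case $\beta<\beta_-$ is symmetric.

Conversely, suppose that $\rho:=\rho_V(\beta)<\infty$, and put $c:=1/(2\rho)$. On almost every line, $T_{\omega,y}-i\beta'$ has an inverse of norm at most $2\rho$ whenever $|\beta'-\beta|\leq c$. Apply \eqref{test} to unit intervals, with $\beta'=\beta-c$ if the sign is $+$ and $\beta'=\beta+c$ if it is $-$. On each such line we obtain
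\[
a_L-\beta\leq-c+C/L\qquad\text{or}\qquad a_L-\beta\geq c-C/L ,
\]
with $C$ independent of the line. For a large fixed $L$, the function $F:=a_L-\beta$ therefore satisfies $|F|\geq c/2$ almost everywhere. We show that its sign is constant.

Let $B$ be a ball and $|h|\leq1$. The values of $F$ on $B$ and on $B+h$ depend on $v$ and $A$ only in a bounded set. In the next estimate we may thus take $v$ and $A$ compactly supported. Averaging along a segment is a Fourier multiplier bounded by $\min\{1,2/(L|\omega\cdot\xi|)\}$. Since $d\geq2$, the integral of its square over $\Sph$ is at most $C/|\xi|$. By Plancherel's theorem and dominated convergence,
\begin{multline*}
\int_{\Sph}\int_B|F(x+h,\omega)-F(x,\omega)|^2\dd x\dd\omega\\
\leq C\int\big(|\widehat{\im v}|^2+|\widehat{\im A}|^2\big)\frac{\min\{1,|h|^2|\xi|^2\}}{|\xi|}\dd\xi=o(|h|).
\end{multline*}

The function $S:=\operatorname{sgn}F$ satisfies
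\[
|S(x+h,\omega)-S(x,\omega)|\leq2c^{-2}|F(x+h,\omega)-F(x,\omega)|^2 .
\]
Its difference quotients in $x$ therefore tend to zero in $L^1_{\rm loc}$, and $S$ depends on $\omega$ alone. The mean of $F(\cdot,\omega)$ over a fixed ball is a continuous function of $\omega$. It has modulus at least $c/2$, and its sign is $S(\omega)$ almost everywhere. The sphere is connected, so $S$ is constant. Hence $\beta_+\leq\beta-c/2$ or $\beta_-\geq\beta+c/2$.

The statements about $H_V$ now follow from Theorem~\ref{Thm main}.
\end{proof}

\subsection{Applications}
The first application is an analogue, for rough potentials of either sign, of Lebeau's formula for damped waves \cite{Le}.

\begin{corollary}
Let $d\geq2$ and let $V$ be an admissible potential of the form \eqref{em}. Then
\[
\lim_{t\to+\infty}\frac1t\log\|e^{-itH_V}\|=\max\Big\{\beta_+,\ \sup_{\lambda\in\sigma(H_V)}\im\lambda\Big\}.
\]
\end{corollary}

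\begin{proof}
By the Gearhart--Pr\"uss theorem \cite[Thm.~V.1.11]{EN}, the left-hand side is the infimum of those $\beta_0$ for which the resolvent exists and is bounded on $\{\im\lambda\geq\beta_0\}$. By Theorem~\ref{Thm strip}, any such $\beta_0$ is at least the right-hand side.

Conversely, let $\beta_0$ exceed the right-hand side. The resolvent is bounded for $\im\lambda\geq\|V\|_\infty+1$. In the remaining horizontal band, it is bounded for large $|\alpha|$ by the locally uniform convergence in Theorem~\ref{Thm limit}. What is left is a compact subset of the resolvent set.
\end{proof}

The second application needs no regularity. It says that the imaginary part of the electric potential of a quasi-self-adjoint Dirac operator is no larger, in the norm of $\dot H^{-1/2}$, than a layer around a hypersurface.

\begin{corollary}
Let $d\geq2$ and let $V$ be a bounded potential of the form \eqref{em}. Suppose that $H_V$ satisfies \eqref{trivial}, as it does if it is quasi-self-adjoint. Then, for every real $\chi\in C_0^\infty(\R^d)$ and $\chi_R:=\chi(\cdot/R)$,
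\begin{equation}\label{area}
\int_{\R^d}\big|\widehat{\chi_R\im v}(\xi)\big|^2\frac{\dd\xi}{|\xi|}\leq C_\chi R^{d-1},\qquad R\geq1 .
\end{equation}
In particular, if $v$ is periodic or almost periodic, then $v$ is real.
\end{corollary}

\begin{proof}
Theorem~\ref{Thm main}\,i) gives $\rho_V(\beta)\leq C/|\beta|$. For each $\omega$ and almost every line, the bound $\|(T_{\omega,y}-i\beta)^{-1}\|\leq C/|\beta|$ holds for all rational $\beta\neq0$. By continuity it holds for all $\beta\neq0$.

Apply Lemma~\ref{Lem scalar} on the two half-axes, with $\beta=\pm1/L$ and adjacent intervals $I_1$, $I_2$. This gives
\[
\frac1{L^2}\int_{I_2}\int_{I_1}\cosh\big(J(s)-J(t)\big)\dd t\dd s\leq C .
\]
Hence $\int_{I_2}|J-\bar J|\leq CL$, where $\bar J$ is the mean of $J$ over $I_1$. Choose $I_2$ of length comparable to $R$ and containing the support of $\chi_R$ on the line. Then
\[
\Big|\int\chi_R\,\im(v+\omega\cdot A)\dd s\Big|=\Big|\int_{I_2}(J-\bar J)\,\partial_s\chi_R\dd s\Big|\leq C_\chi .
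\]
Adding the contributions of $\omega$ and $-\omega$ eliminates $A$. So the X-ray transform of $\chi_R\im v$ is bounded by $C_\chi$, and it vanishes for $|y|>C_\chi R$. By the Fourier slice theorem, its squared $L^2$ norm is a constant multiple of the left-hand side of \eqref{area}. This proves \eqref{area}.

For fixed $k\in\R^d$, the $\dot H^{1/2}$ norm of $\chi_Re^{ik\cdot x}$ is $O(R^{d/2})$. By duality,
\[
\int\chi_R^2\,\im v\,e^{-ik\cdot x}\dd x=O(R^{d-1/2})=o(R^d).
\]
If $v$ is periodic or almost periodic, all Fourier coefficients of $\im v$ therefore vanish.
\end{proof}

\begin{example}
The last conclusion fails for $d=1$. If $m=0$ and $v(x)=i\cos x$, then
\[
e^{-\sigma_1\sin x}\,H_V\,e^{\sigma_1\sin x}=\sigma_1D ,
\]
so $H_V$ is quasi-self-adjoint.
\end{example}

\end{document}
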